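\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Tl}{Tl}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Finitely presented representations of the Brauer category and higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
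Let $B$ be the locally unital algebra of the Brauer category with parameter $\delta_0$ over an algebraically closed field of characteristic $p>2$. We prove that $B$ is coherent if and only if $\delta_0\notin\F_p$. For every $\delta_0\in\F_p$, there are two finitely presented $B$-modules with infinite dimensional $\Ext^2$, and there is a simple $B$-module whose image under the restriction functor has infinite length. So the endofunctors which define the Lie algebra action on the Grothendieck group of projective $B$-modules do not preserve finite length. We deduce that, for each $n\ge2$, some module of covariants of $Sp_{2n}$ has no degree bound independent of the number of vectors. The proofs use a symplectic form, in a product of higher Verlinde categories, which has no traceless tensors of large degree.
\end{abstract}
\maketitle

\section{Introduction}

Brauer algebras go back to Brauer's work \cite{B} on the invariants of orthogonal and symplectic groups. All of them, for a fixed parameter $\delta_0$, are corners of one locally unital algebra $B$, whose modules are the representations of the Brauer category $\B(\delta_0)$. Over $\mathbb C$ these modules satisfy a Hilbert basis theorem: a submodule of a finitely generated module is finitely generated. This follows from the theorem of Nagpal, Sam and Snowden \cite{NSS} on the twisted commutative algebra $\Sym(\Sym^2)$. For the category $\mathrm{FI}$, in which points are added singly rather than in pairs, the analogous statement holds in every characteristic \cite{CEFN}.

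Rui and Song \cite{RS} studied $B$ in every characteristic $p\ne2$. They decomposed the restriction functor $\tilde E$ into summands $\tilde E_i$ and showed that these act on the Grothendieck group of projective modules as the generators of a Lie subalgebra $\mathfrak g$ of $\mathfrak{sl}_\infty$ or $\widehat{\mathfrak{sl}}_p$. This action has since been lifted to a $2$-representation; see \cite{BSW,GRS}. Its model is the categorification theorem for symmetric groups \cite[Theorem~9.5.1]{Kle}, which has a second half: the same functors act on the Grothendieck group of modules of finite length. One would like to know whether $B$ has such a second half when $p>0$. Failing that, one would like the finitely presented $B$-modules to form an abelian category, on which $\tilde E$ would then act. This last property is coherence. It is weaker than the noetherian property, and it is the usual substitute for it in representation stability.

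We show that both properties fail for every $\delta_0\in\F_p$, and that both hold for all other parameters (see Theorem~\ref{main}). More precisely, for $\delta_0\in\F_p$ we construct a homomorphism between two modules of type $\FP_\infty$ whose kernel maps onto an infinite direct sum. It gives finitely presented modules $C,C'$ with $\dim\Ext^2_B(C,C')=\infty$, and a simple module $L$ such that $\tilde EL$ has infinite length. There are two consequences for classical objects. The simple modules of the Brauer algebras with a suitable fixed label have restrictions of unbounded length (see Corollary~\ref{branch}). Also, although the vector invariants of $Sp_{2n}$ are generated in degree two, for $n\ge 2$ its modules of covariants need not be generated in bounded degree (see Corollary~\ref{cov}).

The closest earlier results known to us are those of Ganapathy. He found non-noetherian $\mathbf{GL}$-algebras, first in characteristic two \cite{G1} and then in every positive characteristic \cite{G2}, and he considers coherence of $\mathbf{GL}$-algebras in \cite{G3}. In positive characteristic, $\mathbf{GL}$-algebras differ from twisted commutative algebras, and we do not use his examples. We use the higher Verlinde categories $\Ver_{p^r}$ of Benson, Etingof and Ostrik \cite{BEO} and Coulembier \cite{Co}. Mapping tilting modules of larger groups to these categories through $SL_2$ is an idea which also appears in Newton's work \cite{N}.

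Our main tool is the following fact. Let $V_r\in\Ver_{p^r}$ be the image of the symplectic plane. Then $V_1\oplus V_2\oplus\cdots\oplus V_n$ has no traceless tensors of large degree (see Theorem~\ref{aniso}), so its tensor powers form a $B$-module of type $\FP_\infty$ (see Theorem~\ref{fp}). On the other hand, $V_1\oplus V_1$ has a torus of isometries, so its tensor powers form an infinite direct sum. A comparison of the two produces the required kernel. Our results do not compute any new decomposition number, and we have not been able to decide whether every simple $B$-module is finitely presented.

The paper is arranged as follows. Section~2 recalls the algebra $B$ and expresses its finiteness conditions through Koszul homology. Section~3 constructs forms without traceless tensors of large degree, and Section~4 attaches $B$-modules to them. The main theorem and its corollaries are proved in Section~5.

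\section{The Brauer category and its finitely presented modules}

From now on, $K$ is an algebraically closed field of characteristic $p>2$ and $\delta_0\in K$. In this section we fix notation and give a criterion for a module to have a resolution of finite type.

The objects of $\B(\delta_0)$ are the natural numbers. The space $\Hom(m,s)$ has a basis of Brauer diagrams with $m$ endpoints at the bottom and $s$ at the top, and closed loops are evaluated at $\delta_0$. Put $B=\bigoplus_{m,s}\Hom(m,s)$, and let $1_m$ be the identity of $m$. Then $1_mB1_m$ is the Brauer algebra $B_m(\delta_0)$. Modules are left modules satisfying $M=\bigoplus_m1_mM$. Such a module is \emph{locally finite dimensional} if every $1_mM$ is finite dimensional; this holds if $M$ is finitely generated. We need four facts from \cite{RS}.
\begin{enumerate}
\item[(B1)] Let $B^\flat$ be the span of the diagrams without caps. As a $B^\flat$-module, $B1_m$ is a finite direct sum of modules $B^\flat1_k$ \cite[Lemmas~2.4--2.6]{RS}.
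\item[(B2)] Turning diagrams upside down is an anti-involution $\tau$ of $B$. It defines an exact duality $M\mapsto M^*=\bigoplus_m(1_mM)^*$ on locally finite dimensional modules \cite[\S2]{RS}.
\item[(B3)] Define $\tilde E$ by $1_m\tilde EM=1_{m+1}M$, a diagram acting after a vertical strand is added on its right. This functor is exact and self-adjoint, and $\tilde E(B1_m)\cong B1_{m+1}$ \cite[Lemmas~3.4, 3.5]{RS}.
\item[(B4)] If $\delta_0\notin\F_p$, then the category of $B$-modules is equivalent to the category of modules over $\bigoplus_mK\mathfrak S_m$ \cite[Corollary~3.15]{RS}.
\end{enumerate}

\begin{Defn}
A module is of \emph{type $\FP_k$}, where $0\le k\le\infty$, if it has a projective resolution which is finitely generated in degrees $\le k$. It is \emph{finitely presented} if it is of type $\FP_1$. The algebra $B$ is \emph{coherent} if every homomorphism between finitely generated projective modules has finitely generated kernel.
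\end{Defn}

If $B$ is coherent, then every finitely presented module is of type $\FP_\infty$. If $M$ is of type $\FP_\infty$ and $M'$ is locally finite dimensional, then all $\Ext^j_B(M,M')$ are finite dimensional. We also use a standard consequence of Schanuel's lemma, valid over any locally unital algebra: in an exact sequence $0\to M'\to M\to M''\to0$,
\begin{equation}\label{schanuel}
\text{if $M$ is of type $\FP_k$ and $M''$ is of type $\FP_{k+1}$, then $M'$ is of type $\FP_k$.}
\end{equation}

By a \emph{tensor category} we mean a finite symmetric tensor category over $K$ in the sense of \cite{EGNO}. Its tensor product is exact and its unit $\one$ is simple. Projective objects are injective, and they form a tensor ideal.

For a tensor category $\C$, let $\Seq(\C)$ be the category of functors from finite sets and bijections to $\C$. The value of $Y$ on $\{1,\dots,m\}$ is its \emph{degree $m$ part} $Y_m$. We call $Y$ \emph{bounded} if $Y_m=0$ for $m\gg0$. The formula
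$$(Y\otimes Z)(J)=\bigoplus_{J=J'\sqcup J''}Y(J')\otimes Z(J'')$$
makes $\Seq(\C)$ an abelian symmetric monoidal category with exact tensor product. It contains $\C$ in degree $0$. Let $\mathsf U$ be the object $\one$ placed in degree $1$. For $X\in\C$, the degree $m$ part of the commutative algebra $\Sym(X\otimes\mathsf U)$ is $X^{\otimes m}$.

Suppose that $W\in\Seq(\C)$ is concentrated in one degree $e\ge1$, and let $R=\Sym(W)$. For an $R$-module $M$, denote by $H^R_j(M)$ the homology of the Koszul complex $M\otimes\bigwedge^\bullet W$. A short exact sequence of modules gives a long exact sequence in homology. The following lemma is well known.

\begin{Lemma}\label{koszul}
Let $R_+$ be the part of $R$ of positive degree.
\begin{enumerate}
\item $H_0^R(M)=M/R_+M$, and it is bounded if and only if $M$ is generated in bounded degree.
\item For $Y\in\Seq(\C)$, we have $H^R_0(R\otimes Y)=Y$ and $H^R_j(R\otimes Y)=0$ for $j>0$.
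\item $R_+$ annihilates $H_j^R(M)$ for all $j$.
\item If $M$ is bounded, then so is each $H^R_j(M)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows by induction on the degree. For (2) we may take $Y=\one$. On a nonempty set $J$, the Koszul complex of $R$ is a direct sum indexed by the partitions of $J$ into blocks of size $e$. Each summand is an object of $\C$ tensored with the augmented chain complex of the simplex whose vertices are the blocks. So it is acyclic. Exterior multiplication by $W$ is a null-homotopy for the action of $W$, which proves (3). Part (4) holds because $\bigwedge^jW$ is concentrated in degree $je$.
\end{proof}

Let $\mathsf W$ be the object $\one$ placed in degree $2$ with trivial action of $\mathfrak S_2$, and put $\mathsf A=\Sym(\mathsf W)$. If $\C$ is the category of vector spaces, then $\mathsf A_m$ has a basis of perfect matchings of $m$ points. A diagram without caps is an injection together with a perfect matching of the complement of its image. Hence locally finite dimensional $B^\flat$-modules are the same as $\mathsf A$-modules, and $B^\flat1_k=\mathsf A\otimes\mathsf U^{\otimes k}$.

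\begin{Prop}\label{crit}
Let $M$ be a locally finite dimensional $B$-module.
\begin{enumerate}
\item $M$ is finitely generated if and only if $H_0^{\mathsf A}(M)$ is bounded.
\item If all $H_j^{\mathsf A}(M)$ are bounded, then $M$ is of type $\FP_\infty$.
\end{enumerate}
\end{Prop}
\begin{proof}
By (B1), $M$ is finitely generated over $B$ if and only if it is finitely generated over $B^\flat$. So (1) follows from Lemma~\ref{koszul}(1). For (2), choose an epimorphism $Q\to M$, where $Q$ is a finite direct sum of modules $B1_m$. By (B1) and Lemma~\ref{koszul}(2), all $H^{\mathsf A}_j(Q)$ are bounded. The long exact sequence shows that the kernel again satisfies the hypothesis of (2), and we repeat the argument.
\end{proof}

\section{Anisotropic forms in tensor categories}

The purpose of this section is to construct forms of any dimension in $\F_p$ which have no traceless tensors of large degree.

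A \emph{form} on an object $X$ of a tensor category $\C$ means a nondegenerate skew-symmetric morphism $\omega\colon X\otimes X\to\one$. For $i<j$, let $\omega_{ij}\colon X^{\otimes m}\to X^{\otimes(m-2)}$ be the contraction of the factors $i$ and $j$. Write $\Gamma^mX$ for the subobject of $\mathfrak S_m$-invariants in $X^{\otimes m}$.

\begin{Defn}
The object of \emph{traceless tensors} of degree $m$ is $\Tl^mX=\bigcap_{i<j}\ker\omega_{ij}$. We call $X$ \emph{anisotropic} if $\Tl^mX=0$ for some $m\ge1$.
\end{Defn}

Since $\Tl^{m+1}X\subseteq\Tl^mX\otimes X$, an anisotropic object has $\Tl^mX=0$ for all large $m$. No nonzero symplectic vector space is anisotropic, because the tensor powers of any vector are traceless.

We first restate the definition in terms of isotropic vectors. Let $R$ be a commutative algebra in $\Seq(\C)$. An \emph{$R$-morphism} $f\colon Y\dashrightarrow Y'$ between objects of $\Seq(\C)$ is a morphism $Y\to Y'\otimes R$. Using the multiplication of $R$, these form a $K$-linear symmetric monoidal category. We write identities in this category with variables, as in multilinear algebra, and write $\langle\,,\rangle$ for forms. Every variable will occur exactly once in each term. So each formula is an identity between composites of the given morphisms and the symmetry.

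Suppose that $X\in\C$ and $f\colon Y\dashrightarrow X$. Let $I(f)$ be the ideal of $R$ generated by the image of the adjoint morphism $X^*\otimes Y\to R$. It is the smallest ideal modulo which $f$ vanishes, and $I(f\otimes g)=I(f)I(g)$. We call $f$ \emph{nilpotent} if $f^{\otimes k}=0$ for some $k$, or equivalently if $I(f)$ is a nilpotent ideal. If $f$ becomes nilpotent modulo a nilpotent ideal, then it is nilpotent. If $X$ has a form, we call $f$ \emph{isotropic} if $\langle fy,fy'\rangle=0$.

\begin{Lemma}\label{nil}
An object $X$ with a form is anisotropic if and only if, for all $R$ and $Y$, every isotropic $R$-morphism $f\colon Y\dashrightarrow X$ is nilpotent.
\end{Lemma}
\begin{proof}
If $f$ is isotropic, then $f^{\otimes m}$ is killed by all the $\omega_{ij}$. As the tensor product is exact, $f^{\otimes m}$ factors through $\Tl^mX\otimes R$. This proves one implication.

For the other, let $R$ be the quotient of $\Sym(X^*\otimes\mathsf U)$ by the ideal generated by the image of $\omega^*\colon\one\to X^*\otimes X^*$ in degree $2$. Then $R_m=(\Tl^mX)^*$. Coevaluation gives an isotropic $R$-morphism $f\colon\mathsf U\dashrightarrow X$ with $I(f)=R_+$. If $f$ is nilpotent, then $R_m=0$ for large $m$.
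\end{proof}

Now we recall the higher Verlinde categories. Let $V$ be the natural module of $SL_2$ with its symplectic form. Let $\mathcal T$ be the category of tilting modules, with indecomposable objects $T(j)$, $j\ge0$. For $r\ge1$, let $\mathcal I_r$ be the tensor ideal of morphisms which factor through direct sums of modules $T(j)$ with $j\ge p^r-1$. We use the following result of \cite[\S\S3--4]{BEO} and \cite{Co}.

\begin{quote}
There is a tensor category $\Ver_{p^r}$ with a full symmetric monoidal functor $\mathcal T\to\Ver_{p^r}$ whose kernel is $\mathcal I_r$. The images of the $T(j)$ with $p^{r-1}-1\le j\le p^r-2$ are the indecomposable projective objects. The category $\Ver_p$ is semisimple.
\end{quote}

Let $V_r$ be the image of $V$ in $\Ver_{p^r}$. It is nonzero since $p>2$. It inherits from $V$ a form and the identity
\begin{equation}\label{plucker}
\langle a,b\rangle u=\langle u,b\rangle a-\langle u,a\rangle b .
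\end{equation}
The symmetric powers of $V_r$ are understood (see \cite{BEO,CEO}). We prove the estimates which we need.

\begin{Lemma}\label{gamma}
Suppose $r\ge1$.
\begin{enumerate}
\item $\Tl^mV_r=\Gamma^mV_r$ for all $m$.
\item $\Gamma^mV_r=0$ if $m\ge p^r-1$. In particular, $V_r$ is anisotropic.
\item $\Gamma^mV_r\ne0$ if $m+p^{r-1}\le p^r-1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\sigma$ be the symmetry of $V_r\otimes V_r$. As for $V$, the morphism $1-\sigma$ is $\omega$ followed by a nonzero morphism $\one\to V_r\otimes V_r$. The latter is a monomorphism, so $\ker\omega_{ij}$ is the subobject fixed by the transposition $(i,j)$. This proves (1).

Write $V^{\otimes m}=T(m)\oplus T'$, and let $e$ be the projection onto $T'$. The algebra $\End_{SL_2}(V^{\otimes m})$ is spanned by Temperley--Lieb diagrams, by \cite{DP} and \eqref{plucker}. Every such diagram other than the identity factors through some $\omega_{i,i+1}$, and so kills the highest weight vector. Since $e$ also kills this vector, $e=\sum_ih_i\,\omega_{i,i+1}$ for some morphisms $h_i$. If $m\ge p^r-1$, then $e$ becomes the identity in $\Ver_{p^r}$. Hence $\Tl^mV_r=0$, proving (2).

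For (3), let $c\colon V^{\otimes m}\to\bigoplus_{i<j}V^{\otimes(m-2)}$ have components $\omega_{ij}$, and put $T=T(p^{r-1}-1)$. Suppose that $c$ becomes a monomorphism in $\Ver_{p^r}$. The image of $V^{\otimes m}\otimes T$ is injective, so $c\otimes1_T$ has a left inverse in $\Ver_{p^r}$. By fullness, there is a morphism $h$ in $\mathcal T$ with $h\circ(c\otimes1_T)=1+u$ and $u\in\mathcal I_r$. The highest weight of $V^{\otimes m}\otimes T$ is at most $p^r-2$, so it has no summand $T(j)$ with $j\ge p^r-1$. Thus $u$ lies in the radical of its endomorphism algebra, and $c\otimes1_T$ is an injective linear map. This is a contradiction, since $c$ kills the highest weight vector.
\end{proof}

The next result is the key step. Informally, an isotropic vector of $X\oplus V$ with nondegenerate second component would give an embedding of $V$ in $X$, by Cramer's rule. The hypothesis on $\Gamma^N$ excludes such an embedding.

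\begin{Prop}\label{sum}
Let $X$ and $V$ be anisotropic objects of a tensor category, and assume that $V$ satisfies \eqref{plucker}. If $\Gamma^NX=0$ and $\Gamma^NV\ne0$ for some $N$, then the orthogonal sum $X\oplus V$ is anisotropic.
\end{Prop}
\begin{proof}
Let $f=(x,v)\colon Y\dashrightarrow X\oplus V$ be an isotropic $R$-morphism, so that
\begin{equation}\label{iso}
\langle xy,xy'\rangle=-\langle vy,vy'\rangle .
\end{equation}
By Lemma~\ref{nil}, it is enough to show that $f$ is nilpotent.

Put $Z=Y\otimes Y$. Define $w\colon Z\dashrightarrow\one$ and $c\colon Z\otimes V\dashrightarrow Y$ by
$$w(y_1\otimes y_2)=\langle vy_1,vy_2\rangle,\qquad c(y_1\otimes y_2,u)=\langle u,vy_2\rangle y_1-\langle u,vy_1\rangle y_2 .$$
By \eqref{plucker}, $v\,c(z,u)=w(z)u$. So \eqref{iso} shows that $\Phi=x\circ c\colon Z\otimes V\dashrightarrow X$ satisfies
\begin{equation}\label{phi}
\langle\Phi(z,u),\Phi(z',u')\rangle=-w(z)w(z')\langle u,u'\rangle .
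\end{equation}
Define $D\colon Z\otimes Z\otimes V\dashrightarrow X$ by
$$D(z,z',u)=w(z')\Phi(z,u)-w(z)\Phi(z',u).$$
Expand $\langle D(z_1,z_2,u),D(z_3,z_4,u')\rangle$ by \eqref{phi}. The four terms are all equal to $w(z_1)w(z_2)w(z_3)w(z_4)\langle u,u'\rangle$ up to sign, and two have each sign. Hence $D$ is isotropic. Since $X$ is anisotropic, $I(D)$ is nilpotent. We may replace $R$ by $R/I(D)$ and assume that $D=0$.

Consider $\Psi\colon Z^{\otimes(N+1)}\otimes V^{\otimes N}\dashrightarrow X^{\otimes N}$, where
$$\Psi(z_0,\dots,z_N;u_1,\dots,u_N)=w(z_0)\,\Phi(z_1,u_1)\otimes\cdots\otimes\Phi(z_N,u_N).$$
As $D=0$, it is unchanged when $z_0$ and $z_i$ are exchanged. So it is symmetric in $z_0,\dots,z_N$. It follows that $\Psi$ intertwines the actions of $\mathfrak S_N$ on $V^{\otimes N}$ and $X^{\otimes N}$. Therefore its restriction to $Z^{\otimes(N+1)}\otimes\Gamma^NV$ factors through $\Gamma^NX\otimes R=0$.

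Pair this restriction with a second copy of $\Psi$, using the product form on $X^{\otimes N}$. By \eqref{phi} we obtain
$$w^{\otimes(2N+2)}\otimes\beta=0,$$
where $\beta\colon\Gamma^NV\otimes V^{\otimes N}\to\one$ is the restriction of the product form on $V^{\otimes N}$. That form is nondegenerate and $\Gamma^NV\ne0$. So $\beta$ is nonzero, and hence is an epimorphism. Thus $w^{\otimes(2N+2)}=0$.

We may now replace $R$ by $R/I(w)$. Then $v$ is isotropic, and so is $x$ by \eqref{iso}. Both are nilpotent by Lemma~\ref{nil}. Hence $I(f)=I(x)+I(v)$ is nilpotent.
\end{proof}

For $n\ge1$, consider the Deligne product
$$\C_n=\Ver_p\boxtimes\Ver_{p^2}\boxtimes\cdots\boxtimes\Ver_{p^n},$$
and regard $V_r$ as an object of its $r$th factor.

\begin{Theorem}\label{aniso}
The orthogonal sum $X_n=V_1\oplus V_2\oplus\cdots\oplus V_n\in\C_n$ is anisotropic. Its categorical dimension is $2n$.
\end{Theorem}
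\begin{proof}
We show by induction that $X_i=V_1\oplus\cdots\oplus V_i$ is anisotropic. The case $i=1$ is Lemma~\ref{gamma}(2). Let $N=2p^i-1$. The object $\Gamma^NX_i$ is the direct sum of the objects $\Gamma^{a_1}V_1\otimes\cdots\otimes\Gamma^{a_i}V_i$ with $a_1+\cdots+a_i=N$. Since $p\ge3$, we have $p+\cdots+p^i<\frac32p^i\le N$. So in every summand some $a_r$ is at least $p^r$, and $\Gamma^NX_i=0$ by Lemma~\ref{gamma}(2). Also $N+p^i\le p^{i+1}-1$, so $\Gamma^NV_{i+1}\ne0$ by Lemma~\ref{gamma}(3). Proposition~\ref{sum} shows that $X_{i+1}$ is anisotropic. Finally, each $V_r$ has dimension $2$.
\end{proof}

\section{Modules attached to forms}

In this section, $X$ is an object of a tensor category $\C$, with a form $\omega$, and $\dim X=-\delta_0$. We attach $B$-modules to $X$ and determine when they are of type $\FP_\infty$.

Let $\Pi$ be the odd line in the category $\mathrm{sVec}$ of super vector spaces. The object $X\boxtimes\Pi$ of $\C\boxtimes\mathrm{sVec}$ has dimension $\delta_0$ and a nondegenerate symmetric pairing. The universal property of the Brauer category \cite{LZ} gives a symmetric monoidal functor sending $1$ to $X\boxtimes\Pi$. Forgetting the parity, we obtain a monoidal functor
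$$F_X\colon\B(\delta_0)\longrightarrow\C,\qquad m\longmapsto X^{\otimes m}.$$
It sends the cap to $\omega$ and the crossing to minus the symmetry. For $Y\in\C$, define the locally finite dimensional $B$-module
$$M_Y=\bigoplus_{m\ge0}\Hom_\C(Y,X^{\otimes m}).$$
A projective presentation $P_1\to P_0\to Y\to0$ gives an exact sequence
\begin{equation}\label{left}
0\longrightarrow M_Y\longrightarrow M_{P_0}\longrightarrow M_{P_1}.
\end{equation}

\begin{Lemma}\label{dual}
Let $P\in\C$ be projective.
\begin{enumerate}
\item $\tilde EM_P\cong M_{P\otimes X^*}$.
\item $M_P^*\cong M_{P'}$ for some projective object $P'$. If $\C$ is semisimple, then $M_\one^*\cong M_\one$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) is the adjunction $\Hom(P,X^{\otimes m}\otimes X)\cong\Hom(P\otimes X^*,X^{\otimes m})$.

Make the object $m$ of $\B(\delta_0)$ self-dual by the diagram in $\Hom(2m,0)$ which joins $i$ to $m+i$ for all $i$. Then the dual of a morphism $g$ is $\tau(g)$. Monoidal functors preserve duals, so $F_X(\tau(g))=F_X(g)^*$. Hence $M_P^*$ is the composite of $F_X$ with the functor $Z\mapsto\Hom(P,Z^*)^*$. This functor is exact, so it is represented by a projective object $P'$. If $\C$ is semisimple and $P=\one$, evaluation on simple objects shows that $P'\cong\one$.
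\end{proof}

\begin{Theorem}\label{fp}
If $X$ is anisotropic and $P$ is projective, then $M_P$ is of type $\FP_\infty$.
\end{Theorem}
\begin{proof}
Replace $\C$, $X$ and $P$ by $\C\boxtimes\mathrm{sVec}$, $X\boxtimes\Pi$ and $P\boxtimes(\one\oplus\Pi)$. This leaves $M_P$ unchanged and alters the contractions only by signs. Now the pairing on $X$ is symmetric, and permutations act by the symmetry.

Let $\mathsf S=\Sym(X\otimes\mathsf U)$. The cup $\one\to X\otimes X$ defines a homomorphism of algebras $\mathsf A\to\mathsf S$ in $\Seq(\C)$. As an $\mathsf A$-module, $M_P$ is $\Hom(P,\mathsf S)$, taken degree by degree. Since $\Hom(P,-)$ is exact,
$$H_j^{\mathsf A}(M_P)=\Hom(P,\mathsf H_j),\qquad\text{where }\mathsf H_j=H_j^{\mathsf A}(\mathsf S).$$
By Proposition~\ref{crit}(2), it suffices to prove that every $\mathsf H_j$ is bounded.

The degree $m$ part of $\mathsf S/\mathsf A_+\mathsf S$ is the cokernel of the sum of all cups $X^{\otimes(m-2)}\to X^{\otimes m}$. It is dual to $\Tl^mX$. So there is an integer $d$ with $\mathsf S_{\ge d}\subseteq\mathsf A_+\mathsf S$. Each $\mathsf H_j$ is an $\mathsf S$-module, and Lemma~\ref{koszul}(3) shows that $\mathsf S_{\ge d}$ annihilates it. By Lemma~\ref{koszul}(1), $\mathsf H_j$ is bounded as soon as $H_0^{\mathsf S}(\mathsf H_j)$ is bounded.

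Consider the double complex $\mathsf S\otimes\bigwedge^i(X\otimes\mathsf U)\otimes\bigwedge^j\mathsf W$ with its two Koszul differentials. Taking homology in the direction $i$ first, Lemma~\ref{koszul}(2) shows that its total homology in homological degree $k$ is $\bigwedge^k\mathsf W$. The other order gives the change of rings spectral sequence
$$E^2_{i,j}=H_i^{\mathsf S}(\mathsf H_j)\Longrightarrow\textstyle\bigwedge^{i+j}\mathsf W .$$
Assume that $\mathsf H_j$ is bounded for all $j<k$. Then $E^2_{i,j}$ is bounded for all $i$ and all $j<k$, by Lemma~\ref{koszul}(4). No nonzero differential leaves the position $(0,k)$. Those which arrive there come from the positions $(s,k-s+1)$ with $2\le s\le k+1$. Moreover, $E^\infty_{0,k}$ is a subquotient of the bounded object $\bigwedge^k\mathsf W$. Hence $E^2_{0,k}=H_0^{\mathsf S}(\mathsf H_k)$ is bounded, and so is $\mathsf H_k$. The result follows by induction on $k$.
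\end{proof}

\section{Coherence and finite length in the case $\delta_0\in\F_p$}

Until Theorem~\ref{main}, we assume that $\delta_0\in\F_p$. As $p$ is odd, we can fix an integer $n\ge2$ with $\delta_0=-2n$ in $K$. The modules $M_Y$ are formed with the anisotropic object $X_n\in\C_n$ of Theorem~\ref{aniso}.

Give $K^n$ its standard symmetric bilinear form. Then $V_1\otimes K^n\in\Ver_p$ has a form and has dimension $2n$. So the construction of Section~4 gives a $B$-module
$$\mathcal N=\bigoplus_{m\ge0}\Hom_{\Ver_p}\big(\one,(V_1\otimes K^n)^{\otimes m}\big).$$

\begin{Lemma}\label{N}
We have $\mathcal N^*\cong\mathcal N$, and $\mathcal N$ is a direct sum of infinitely many nonzero submodules.
\end{Lemma}
\begin{proof}
The first assertion is Lemma~\ref{dual}(2). Since $n\ge2$, the torus $SO_2\cong\mathbb G_m$ acts on $K^n$ by isometries, with highest weight $1$. Its action on
$$1_m\mathcal N=\Hom(\one,V_1^{\otimes m})\otimes(K^n)^{\otimes m}$$
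commutes with all Brauer diagrams. So $\mathcal N$ is the direct sum of its weight spaces $\mathcal N_a$, $a\in\mathbb Z$, and these are submodules. If $m$ is even, then $\Hom(\one,V_1^{\otimes m})\neq0$ and $m$ is a weight of $(K^n)^{\otimes m}$. Hence $\mathcal N_m\ne0$.
\end{proof}

\begin{Lemma}\label{onto}
There is an object $Y\in\C_n$ with an epimorphism of $B$-modules $M_Y\to\mathcal N$.
\end{Lemma}
\begin{proof}
Let $\mathcal T_n$ be the full subcategory of representations of $SL_2^{\,n}$ whose objects are the direct sums of external products of tilting modules. Let $\widehat X\in\mathcal T_n$ be the orthogonal sum of the natural modules of the $n$ factors. There are full symmetric monoidal functors
$$\pi\colon\mathcal T_n\to\C_n,\qquad\pi'\colon\mathcal T_n\to\Ver_p^{\boxtimes n},$$
and $\pi\widehat X=X_n$. In all three categories, the morphism space between two external products is the tensor product of the morphism spaces of the factors. Since $\mathcal I_r\subseteq\mathcal I_1$ for all $r$, the kernel of $\pi$ is contained in the kernel of $\pi'$. So for any $\widehat Y\in\mathcal T_n$ there is an epimorphism of $B$-modules
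\begin{equation}\label{epi}
M_{\pi\widehat Y}\longrightarrow\bigoplus_m\Hom\big(\pi'\widehat Y,(\pi'\widehat X)^{\otimes m}\big).
\end{equation}

Let $\mu\colon\Ver_p^{\boxtimes n}\to\Ver_p$ be the tensor product functor. It is symmetric monoidal and sends $\pi'\widehat X$, with its form, to $V_1\otimes K^n$. The category $\Ver_p^{\boxtimes n}$ is semisimple, and its simple objects are the images of the modules $T(j_1)\boxtimes\cdots\boxtimes T(j_n)$ with $0\le j_i\le p-2$. Hence the functor $\Hom(\one,\mu(-))$ is represented by an object $\pi'\widehat Y$. For this $\widehat Y$, the target of \eqref{epi} is $\mathcal N$.
\end{proof}

Fix $Y$ as in Lemma~\ref{onto}, together with a projective presentation. From \eqref{left} we obtain exact sequences
\begin{equation}\label{two}
0\to M_Y\to M_{P_0}\to J\to0,\qquad0\to J\to M_{P_1}\to C\to0 .
\end{equation}
By Theorem~\ref{fp}, $M_{P_0}$ and $M_{P_1}$ are of type $\FP_\infty$. So $C$ is finitely presented. By Lemmas~\ref{N} and~\ref{onto}, $M_Y$ is not finitely generated.

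\begin{Prop}\label{ext}
The module $C'=M_Y^*$ is finitely presented, and $\Ext^2_B(C,C')$ is infinite dimensional.
\end{Prop}
\begin{proof}
Dualizing \eqref{left} shows that $C'$ is the cokernel of a homomorphism $M_{P_1}^*\to M_{P_0}^*$. Both modules are of type $\FP_\infty$, by Lemma~\ref{dual}(2) and Theorem~\ref{fp}. So $C'$ is finitely presented.

The module $\mathcal N$ is a quotient of $M_Y$, and $\mathcal N\cong\mathcal N^*$ is a submodule of $C'$. So $\End_B(\mathcal N)$ embeds in $\Hom_B(M_Y,C')$. By Lemma~\ref{N}, both spaces are infinite dimensional. Now \eqref{two} gives exact sequences
\begin{gather*}
\Hom_B(M_{P_0},C')\to\Hom_B(M_Y,C')\to\Ext^1_B(J,C'),\\
\Ext^1_B(M_{P_1},C')\to\Ext^1_B(J,C')\to\Ext^2_B(C,C').
\end{gather*}
The first term of each is finite dimensional. Hence $\Ext^1_B(J,C')$ is infinite dimensional, and then so is $\Ext^2_B(C,C')$.
\end{proof}

\begin{Prop}\label{length}
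There is a simple $B$-module $L$ such that $\tilde EL$ has infinite length.
\end{Prop}
\begin{proof}
Suppose not. Since $\tilde E$ is exact, it then preserves finite length. For a module $M$, let $tM$ be the sum of its submodules of finite length. We claim that
\begin{equation}\label{t}
t(\tilde EM)=\tilde E(tM).
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, let $Q\subseteq\tilde EM$ have finite length. The adjoint homomorphism $\tilde EQ\to M$ has image in $tM$, so $Q\subseteq\tilde E(tM)$. This proves \eqref{t}.

Let $P$ run over the projective objects of $\C_n$. The subspace $1_0\,tM_P$ of $1_0M_P=\Hom(P,\one)$ is natural and additive in $P$. For indecomposable $P$, the space $\Hom(P,\one)$ is zero unless $P$ is the projective cover of $\one$, in which case it is one dimensional. So either $1_0\,tM_P=1_0M_P$ for all $P$, or $1_0\,tM_P=0$ for all $P$. By \eqref{t} and Lemma~\ref{dual}(1), the inclusion $1_m\,tM_P\subseteq1_mM_P$ is identified with the inclusion $1_0\,tM_Q\subseteq1_0M_Q$ for the projective object $Q=P\otimes(X_n^*)^{\otimes m}$. Therefore either $tM_P=M_P$ for all $P$, or $tM_P=0$ for all $P$.

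The module $M_{P_0}$ is nonzero, and its dual is finitely generated. So its dual has a simple quotient, and $M_{P_0}$ has a simple submodule. Thus $tM_{P_0}=M_{P_0}$. Being finitely generated, $M_{P_0}$ has finite length. This is impossible, because $\mathcal N$ is one of its subquotients.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ be algebraically closed of characteristic $p>2$, and let $\delta_0\in K$ be arbitrary. The following conditions are equivalent.
\begin{enumerate}
\item $\delta_0\notin\F_p$.
\item $B$ is coherent.
\item $\Ext^2_B(M,M')$ is finite dimensional for all finitely presented $B$-modules $M$ and $M'$.
\item $\tilde EL$ has finite length for every simple $B$-module $L$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (1). By (B4), every finitely generated $B$-module has finite length. This gives (2). It also gives (4), because $\tilde E$ preserves finite generation by (B3). If (2) holds, then finitely presented modules are of type $\FP_\infty$, which implies (3). Finally, (3) implies (1) by Proposition~\ref{ext}, and (4) implies (1) by Proposition~\ref{length}.
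\end{proof}

\begin{rem}
For $\delta_0\in\F_p$, the functor $\tilde E$ is the direct sum of the $p$ functors $\tilde E_i$ of \cite[Lemma~3.9]{RS}. So some $\tilde E_iL$ has infinite length. Thus the functors which define the $\mathfrak g$-action in \cite[Theorem~4.3]{RS} do not act on the category of modules of finite length.

Over $\mathbb C$, by contrast, conditions (2)--(4) hold for every $\delta_0$. Indeed, finitely generated $B$-modules are noetherian by \cite[Theorem~1.1]{NSS} and (B1). This gives (2) and (3). It gives (4) because both $\tilde EL$ and its dual $\tilde E(L^*)$ are noetherian.
\end{rem}

The simple $B$-modules $L(\lambda)$ are indexed by the $p$-regular partitions \cite[Theorem~2.8]{RS}. The space $1_mL(\lambda)$ vanishes unless $m-|\lambda|\in2\mathbb N$. In that case it is a simple $B_m(\delta_0)$-module, except possibly when $\lambda=\emptyset$ \cite[Proposition~3.18]{RS}.

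\begin{Cor}\label{branch}
For every $\delta_0\in\F_p$ there is a $p$-regular partition $\lambda$ with the following property. The length of the restriction of the simple $B_m(\delta_0)$-module $1_mL(\lambda)$ to $B_{m-1}(\delta_0)$ tends to infinity as $m\to\infty$ with $m\equiv|\lambda|\pmod2$.
\end{Cor}
\begin{proof}
Choose $L=L(\lambda)$ as in Proposition~\ref{length}. The restriction in question is $1_{m-1}\tilde EL$. The multiplicity of $L(\emptyset)$ in $\tilde EL$ is at most $\dim1_0\tilde EL$. So for every $k$, the module $\tilde EL$ has a finite filtration in which $k$ of the sections are simple modules $L(\mu)$ with $\mu\ne\emptyset$. Each such $\mu$ satisfies $|\mu|\equiv|\lambda|-1\pmod 2$. Hence $1_{m-1}L(\mu)\neq0$ for all of them once $m$ is large.
\end{proof}

\begin{Cor}\label{cov}
Let $G=Sp_{2n}(K)$ with $n\ge2$, and let $E$ be its natural module. There is a finite dimensional rational $G$-module $Q$ for which no integer $d$ has the following property: for all $m$, the module of covariants $(K[E^{\oplus m}]\otimes Q^*)^G$ is generated over $K[E^{\oplus m}]^G$ in degrees at most $d$.
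\end{Cor}
\begin{proof}
Take $\delta_0=-2n$, and let $\bar B=\bigoplus_{a,b}\Hom_G(E^{\otimes a},E^{\otimes b})$. By the first fundamental theorem \cite{DP}, $K[E^{\oplus m}]^G$ is generated by the functions $\langle v_i,v_j\rangle$, and the natural homomorphism $B\to\bar B$ is surjective. The restriction of $E$ to $SL_2^{\,n}\subset G$ is $\widehat X$. So the action of $B$ on each module in \eqref{two} factors through $\bar B$. The modules $M_{P_0}$, $M_{P_1}$ and $C$ remain finitely presented over $\bar B$.

For a $G$-module $T$, write $h(T)=\bigoplus_m\Hom_G(T,E^{\otimes m})$. A finite presentation of $C$ over $\bar B$ has the form $h(T^1)\to h(T^0)\to C\to0$. Here $T^0$ and $T^1$ are finite direct sums of tensor powers of $E$, and the first map is induced by a homomorphism $T^0\to T^1$. Let $Q$ be the cokernel of this homomorphism. Then $h(Q)$ is the kernel of $h(T^1)\to h(T^0)$. If $h(Q)$ were finitely generated, then $C$ would be of type $\FP_2$ over $\bar B$. Applying \eqref{schanuel} to the two sequences in \eqref{two} would show that $M_Y$ is finitely generated, which is false. So $H_0^{\mathsf A}(h(Q))$ is unbounded, by Proposition~\ref{crit}(1).

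Now $1_mh(Q)\cong\Hom_G(E^{\otimes m},Q^*)$ is the space of covariants which are linear in each of $v_1,\dots,v_m$. Under this identification, inserting a cup is, up to sign, multiplication by some $\langle v_i,v_j\rangle$. Suppose that an integer $d$ as in the statement exists. Then for $m>d$, each of these covariants is a sum of terms $\langle v_i,v_j\rangle\phi_{ij}$. Taking multihomogeneous components, we may assume that $\phi_{ij}$ is a multilinear covariant in the remaining vectors. So $H_0^{\mathsf A}(h(Q))$ vanishes in degrees greater than $d$, a contradiction.
\end{proof}

\end{document}
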